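\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CAut}{CAut}
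\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\sign}{sign}
\newcommand{\RN}{\overline{\Newt}}

\begin{document}
\title[Tropical rigidity of Poisson and quantum tori]{Tropical rigidity of Poisson and quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quadratic Poisson tori, quantum tori, Newton polytopes, automorphisms of cluster algebras, Schubert cells}
\subjclass[2020]{Primary: 17B63; Secondary: 16W20, 13F60, 17B37}

\begin{abstract}
We remove the grading and unipotency hypotheses from the Levitt--Yakimov rigidity theorem for quadratic Poisson tori. They are replaced by a necessary and sufficient condition on one Newton polytope, and integrality is required for only one monomial in each direction. The restriction to characteristic 0 is shown to be necessary. As an application, we determine exactly when the Poisson automorphism group of a finitely generated, connected $\Nset$-graded cluster algebra is a finite extension of its group of toric transformations. We then compute this group for all Schubert cells outside an explicit degenerate family. The method also applies to quantum tori, and proves the Johnson--Melikyan conjecture on the automorphisms of quantized nilradicals.
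\end{abstract}
\maketitle

\section{Introduction}

\subsection{Rigidity of tori}
A general way to control the automorphisms of a quantum or Poisson algebra is to embed it in a torus and to prove a rigidity theorem there. Yakimov introduced this method for quantum tori and used it to settle the Andruskiewitsch--Dumas and Launois--Lenagan conjectures \cite{Y-AD,Y-LL}. Goodearl and Yakimov \cite{GY-u} applied it to unipotent automorphisms of quantum nilpotent algebras.

The Poisson version is due to Levitt and Yakimov \cite{LY}. Let $\KK$ be a field of characteristic 0 and $\Om\colon\Zset^m\times\Zset^m\to\KK$ a skewsymmetric biadditive form. Equip $\KK[T]=\KK[y_1^{\pm1},\dots,y_m^{\pm1}]$ and its fraction field $\KK(T)$ with the bracket
\begin{equation}\label{br}
\{y^\al,y^\be\}=\Om(\al,\be)y^{\al+\be}.
\end{equation}
A Poisson automorphism $\phi$ of $\KK(T)$ is \emph{bi-integral} if $\phi^{\pm1}(y_k)\in\KK[T]$ for all $k$. Given a grading with $\deg y_k>0$, such a $\phi$ is \emph{unipotent} if each $\phi(y_k)$ equals $y_k$ plus terms of higher degree. Under these two hypotheses, \cite[Theorem A]{LY} asserts that every $\phi(y_k)y_k^{-1}$ lies in the Poisson center $\ZZ(\KK[T])$.

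These theorems concern unipotent automorphisms only. The passage to the full automorphism group has had to be made separately for each family of algebras.

\subsection{A rigidity theorem without gradings}
Write $\Newt(f)$ for the Newton polytope of a Laurent polynomial $f$, and $\rad\Om\subseteq\Zset^m$ for the radical of $\Om$. Our main result is the following.

\begin{thmA}
Let $\KK$ have characteristic $0$, let $\phi$ be any Poisson automorphism of $\KK(T)$, and let $\al,\be\in\Zset^m$ be such that $\phi(y^\al)$ and $\phi^{-1}(y^\be)$ are Laurent polynomials. Then
\[
\phi(y^\al)y^{-\be}\in\ZZ(\KK[T])
\quad\Longleftrightarrow\quad
\Newt(\phi(y^\al))\ \text{meets}\ \be+\Rset\rad\Om .
\]
\end{thmA}

If $\phi$ is unipotent, then $y_k$ occurs in $\phi(y_k)$, so the case $y^\al=y^\be=y_k$ contains \cite[Theorem A]{LY}. In Theorem A, the exponent $\be$ need not be a vertex of the polytope, or even occur in $\phi(y^\al)$, and nothing is assumed about the images of other monomials.

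The hypothesis on $\phi^{-1}$ is needed, as is seen from $(y_1,y_2)\mapsto(y_1+y_1y_2,y_2)$ when $\{y_1,y_2\}=y_1y_2$. So is the hypothesis on $\KK$: in every positive characteristic we give a counterexample even to the statement of \cite{LY} (Proposition \ref{charp}).

The proof in \cite{LY} restricts an automorphism to extremal rays of its support cone. Ours tropicalizes the bracket and integrates by parts on $\Rset^m$. It yields a more general Liouville type theorem for arbitrary log-canonical families of rational functions (Theorem \ref{liou}).

The closest other result is due to Cao \cite[Theorem 1.3]{Cao}, who generalized the proper Laurent monomial property \cite{CL} of cluster algebras. He showed that global monomials with nested Newton polytopes coincide, provided the charts are related by \emph{subtraction-free} transformations. An unknown automorphism comes with no such positivity. Here the Poisson structure, which may be degenerate, takes its place.

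\subsection{Automorphisms of cluster algebras}
Let $\PP$ be a cluster algebra or an upper cluster algebra of geometric type, with a Gekhtman--Shapiro--Vainshtein (GSV) bracket \cite{GSV}. Its Poisson automorphism group $\Aut\PP$ contains the torus $T_\PP$ of toric transformations. Problem 3.8 of \cite{LY} asks how far $\Aut\PP$ is from the subgroup generated by $T_\PP$ and the modular group, with emphasis on the connected graded case.

There is one elementary source of further automorphisms. Suppose that a noninverted frozen variable $y_j$ occurs in no exchange relation, and that $y^a\in\PP$ is a monomial in the other frozen variables with $y^a/y_j$ Poisson central. Then $y_j\mapsto y_j+cy^a$, $c\in\KK$, is a family of automorphisms, and we say that $\PP$ \emph{has a shear}. This condition can be read off from a single seed.

\begin{thmB}
Let $\KK$ have characteristic $0$.

{\rm(i)} If $\PP$ has no shear, then $T_\PP$ is a normal subgroup of $\Aut\PP$ with countable quotient, and every automorphism permutes the noninverted frozen variables up to units.

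{\rm(ii)} Suppose that $\PP$ is finitely generated and connected $\Nset$-graded, with a homogeneous cluster. Then $T_\PP$ has finite index in $\Aut\PP$ if and only if $\PP$ has no shear.
\end{thmB}

For the algebras in (ii), this decides exactly when the index in \cite[Problem 3.8]{LY} is finite (Remark \ref{index}). We do not determine the finite group $\Aut\PP/T_\PP$ for a general cluster algebra. We do determine it for Schubert cells.

\subsection{Schubert cells and the Johnson--Melikyan conjecture}
Let $G$ be a split, connected, simply connected, semisimple group and $w$ an element of its Weyl group. Denote by $S$ the support of $w$, by $Q_w$ the lattice spanned by the simple roots $\al_i$, $i\in S$, and by $\De_w$ the set of positive roots made negative by $w^{-1}$. Put $H_w=\Hom(Q_w,\KK^*)$. Let $\Gamma_w$ be the group of permutations of $S$ that preserve the inner products $\langle\al_i,\al_j\rangle$ and fix $w$. Consider the condition
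\begin{equation}\tag{$*$}\label{star}
\text{every root in $\De_w$ is a linear combination of the others.}
\end{equation}
It fails precisely when $w=us_iv$, where $u$, $s_i$, $v$ have pairwise disjoint supports (Remark \ref{comb}).

\begin{thmC}
Assume that $w$ satisfies \eqref{star}.

{\rm(i)} In characteristic $0$, the automorphism group of the Schubert cell $B_+wB_+/B_+$ with its standard Poisson structure is $H_w\rtimes\Gamma_w$.

{\rm(ii)} For any field $\KK$ and any $q\in\KK^*$ that is not a root of unity, the automorphism group of the quantum Schubert cell algebra $U_q^+[w]$ is $H_w\rtimes\Gamma_w$.
\end{thmC}

For the longest element, \eqref{star} says that $G$ has no $SL_2$ factors, and one recovers \cite[Theorem B]{LY} and the Andruskiewitsch--Dumas conjecture. Johnson and Melikyan \cite[Conjecture 1.1]{JM} predicted the automorphism groups of the quantized nilradicals of all parabolic subalgebras. They verified the prediction in several cases, including types $F_4$ and $G_2$ and quantum symmetric matrices. Corollary \ref{JMc} proves their conjecture in full.

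Theorems A, B and C(i) are proved in Sections \ref{Rig}, \ref{Cl} and \ref{Sch}, respectively. Section \ref{Qu} treats the quantum versions.

Throughout, automorphisms are $\KK$-linear, $[j,k]=\{j,\dots,k\}$, and $\de_1,\dots,\de_m$ is the standard basis of $\Zset^m$. The set of exponents of a Laurent polynomial $f$ is $\Supp(f)$. The characteristic is 0 except in \S\ref{pos} and Section \ref{Qu}.

\section{A rigidity theorem for log-canonical families}\label{Rig}

\subsection{Statement of the general result}
For $0\ne f\in\KK[T]$ and $\xi\in\Rset^m$, set
\[
f^\tr(\xi)=\min\{\xi\cdot\al\mid\al\in\Supp(f)\}.
\]
For fixed $\xi$ this is a valuation, so it extends to $\KK(T)^*$. For fixed $f\in\KK(T)^*$ the function $f^\tr$ is piecewise linear and Lipschitz.

\begin{definition}
(i) An element $f\in\KK(T)^*$ is \emph{bounded} if $f^\tr\ge0$ on $\Rset^m$.

(ii) Two elements $a,b$ \emph{log-commute} if $\{a,b\}\in\KK ab$. A family of nonzero, pairwise log-commuting elements is \emph{log-canonical}.
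\end{definition}

A quotient $a/b$ of nonzero Laurent polynomials is bounded if and only if $\Newt(a)\subseteq\Newt(b)$.

\begin{theorem}\label{liou}
Let $z_1,\dots,z_l\in\KK(T)^*$ be any log-canonical family. Every bounded element of the subalgebra $\KK[z_1^{\pm1},\dots,z_l^{\pm1}]$ Poisson commutes with $z_1,\dots,z_l$.
\end{theorem}

The $z_i$ are not assumed to be algebraically independent or to generate $\KK(T)$.

\subsection{Tropicalization of log-commuting pairs}
Call $\xi\in\Rset^m$ \emph{generic} if its coordinates are linearly independent over $\Qset$. Almost every $\xi$ is generic. For such $\xi$, a nonzero Laurent polynomial $f$ has a unique \emph{leading exponent} $\al\in\Supp(f)$ minimizing $\xi\cdot\al$, and $f^\tr$ is linear near $\xi$ with gradient $\al$. Thus for every $f\in\KK(T)^*$ we have $\nabla f^\tr(\xi)\in\Zset^m$, and this vector is determined by the number $f^\tr(\xi)=\xi\cdot\nabla f^\tr(\xi)$.

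The first lemma is a standard leading term computation, valid in any characteristic; compare \cite{GLa}, and see \cite{ADa} for tropical limits of Poisson brackets.

\begin{lemma}\label{lead}
If $a,b\in\KK(T)^*$ and $\{a,b\}=\la ab$ with $\la\in\KK$, then
$\la=\Om(\nabla a^\tr(\xi),\nabla b^\tr(\xi))$ for all generic $\xi$.
\end{lemma}

\begin{proof}
Put $D_j=y_j\partial/\partial y_j$. The element $D_ja/a$ lies in the valuation ring of $\xi$, and its residue is the $j$-th coordinate of $\nabla a^\tr(\xi)$. This is clear for Laurent polynomials, and follows for their quotients by additivity. Now take residues in
\[
\la=\sum_{j,k}\Om(\de_j,\de_k)\,\frac{D_ja}{a}\,\frac{D_kb}{b}.\qedhere
\]
\end{proof}

The next lemma is the key step. It is a piecewise linear counterpart of Pauli's observation that an observable bounded from below has no canonical conjugate.

\begin{lemma}\label{pauli}
If $a,b\in\KK(T)^*$ and $\{a,b\}=\la ab$ with $\la\in\KK^*$, then $a$ is not bounded.
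\end{lemma}

\begin{proof}
Choose a $\Qset$-linear map $\rho\colon\KK\to\Rset$ with $\rho(\la)=1$, and extend $\rho\circ\Om$ to a skewsymmetric bilinear form $\omega=(\omega_{jk})$ on $\Rset^m$. Put $A=a^\tr$ and $B=b^\tr$. By Lemma \ref{lead}, $\omega(\nabla A,\nabla B)=1$ almost everywhere.

For a smooth function $h$ with compact support, integration by parts gives
\begin{equation}\label{ibp}
\int_{\Rset^m}\omega(\nabla h,\nabla B)\,d\xi=-\int_{\Rset^m}B\sum_{j,k}\omega_{jk}\,\partial_j\partial_kh\,d\xi=0 .
\end{equation}
Such functions are dense in the Sobolev space $W^{1,1}(\Rset^m)$, and $\nabla B$ takes finitely many values. So the left side of \eqref{ibp} vanishes for all $h\in W^{1,1}(\Rset^m)$.

Suppose that $A\ge0$. Then $h(\xi)=\exp(-A(\xi)-\varepsilon|\xi|)$ lies in $W^{1,1}(\Rset^m)$ for every $\varepsilon>0$. If $\varepsilon$ is small enough, then
\[
\omega(\nabla h,\nabla B)=-h\cdot\big(1+\varepsilon\,\omega(\xi/|\xi|,\nabla B)\big)\le-h/2<0
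\]
almost everywhere. This contradicts the vanishing of the integral.
\end{proof}

\subsection{Proofs of Theorem \ref{liou} and Theorem A}\label{pfA}
\begin{proof}[Proof of Theorem \ref{liou}]
Let $f$ be a bounded linear combination of Laurent monomials in the $z_i$. Each such monomial log-commutes with every $z_i$. Collecting terms, we write $f$ as a finite sum of nonzero elements $f_\mu$, indexed by distinct $\mu\in\KK^l$, with
\[
\{f_\mu,z_i\}=\mu_if_\mu z_i,\quad i\in[1,l].
\]
Let $\xi$ be generic. By Lemma \ref{lead}, the vector $\nabla f_\mu^\tr(\xi)$ determines $\mu$. Hence the valuations $f_\mu^\tr(\xi)$ are distinct, and $\min_\mu f_\mu^\tr(\xi)=f^\tr(\xi)\ge0$. By continuity each $f_\mu$ is bounded. Lemma \ref{pauli} now shows that only $\mu=0$ occurs.
\end{proof}

Recall from \cite[\S2.1]{LY} that $\ZZ(\KK[T])$ is spanned by the $y^\al$ with $\al\in\rad\Om$, and that its fraction field is $C:=\ZZ(\KK(T))$. Since $\Zset^m/\rad\Om$ is torsion free, we can write $\Zset^m=\rad\Om\oplus L$. Then $\KK(T)$ is the function field of a quadratic Poisson torus \emph{over $C$}, with coordinate ring $\bigoplus_{\al\in L}Cy^\al$. For $f\in\KK[T]$, the Newton polytope of $f$ in this ring is the image $\RN(f)$ of $\Newt(f)$ in $\Rset^m/\Rset\rad\Om$. Theorem \ref{liou}, applied over $C$, gives the following.

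\begin{corollary}\label{nest}
Let $z_1,\dots,z_l$ be a log-canonical family that generates the field $\KK(T)$. If $a,b\in\KK[T]$ are nonzero, $\RN(a)\subseteq\RN(b)$ and $ab^{-1}\in\KK[z_1^{\pm1},\dots,z_l^{\pm1}]$, then $ab^{-1}\in C$.
\end{corollary}

\begin{proof}[Proof of Theorem A]
The forward implication follows from the description of the center. For the converse, take $z_k=\phi(y_k)$, $a=y^\be$ and $b=\phi(y^\al)$. The hypothesis says that $\RN(a)\subseteq\RN(b)$. Moreover,
\[
ab^{-1}=\phi\big(\phi^{-1}(y^\be)y^{-\al}\big)\in\KK[z_1^{\pm1},\dots,z_m^{\pm1}].
\]
By Corollary \ref{nest}, $ba^{-1}\in C\cap\KK[T]=\ZZ(\KK[T])$.
\end{proof}

\subsection{Positive characteristic}\label{pos}
\begin{proposition}\label{charp}
Let $\KK$ have characteristic $p>0$.

{\rm(i)} There is a three-dimensional quadratic Poisson torus with a unipotent bi-integral automorphism $\phi$ for which $\phi(y_1)y_1^{-1}$ is not Poisson central.

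{\rm(ii)} Suppose that the matrix $(\Om(\de_j,\de_k))$ is invertible. If $\phi$ is a Poisson automorphism of $\KK(T)$ with $\phi(y^\al),\phi^{-1}(y^\be)\in\KK[T]$ and $\be\in\Newt(\phi(y^\al))$, then $\phi(y^\al)\in\KK^*y^\be$.
\end{proposition}

\begin{proof}
(i) Let $\{y_1,y_2\}=y_1y_2$, let $y_3$ be central, and give $y_1,y_2,y_3$ the degrees $1,1,p+1$. Put $r=1+y_2$ and $s=y_3y_1^{-p}$, so that $\deg s=1$. Define
\[
z_1=y_1r^{p-1}(1+s),\quad z_2=y_2,\quad
z_3=r^{p(p-2)}(1+s)^{p-1}\big(y_3r^p+y_1^py_2^p\big).
\]
Each $z_k$ is a Laurent polynomial with lowest degree component $y_k$. Using $r^p=1+y_2^p$, one finds that $t:=1-z_3z_1^{-p}$ equals $r^{-p}(1+s)^{-1}$. Therefore
\[
y_1=z_1(1+z_2)t,\qquad y_3=z_1^pt^{p-1}-y_1^p
\]
are Laurent polynomials in the $z_k$, and $\phi(y_k)=z_k$ defines a unipotent bi-integral automorphism. Since $y_3$ and all $p$-th powers are central, so are $s$ and $z_3$. Also $\{z_1,z_2\}=z_1z_2$, so $\phi$ is Poisson. However, $\{y_1,z_1y_1^{-1}\}=-r^{p-2}(1+s)y_1y_2\ne0$.

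(ii) Put $z_k=\phi^{-1}(y_k)$ and let $\xi$ be generic. By Lemma \ref{lead}, the vectors $\nabla z_k^\tr(\xi)$ have an invertible Gram matrix with respect to $\Om$, so they are linearly independent. Thus distinct Laurent monomials in the $z_k$ have distinct valuations, and
\[
(\phi^{-1}f)^\tr(\xi)=f^\tr\big(z_1^\tr(\xi),\dots,z_m^\tr(\xi)\big),\quad 0\ne f\in\KK[T].
\]
For $f=\phi(y^\al)y^{-\be}$ we have $f^\tr\le0$. So the Laurent polynomial $\phi^{-1}(f)^{-1}=\phi^{-1}(y^\be)y^{-\al}$ is bounded, hence constant.
\end{proof}

\section{Automorphism groups of Poisson cluster algebras}\label{Cl}

\subsection{Central automorphisms}
Let $\PP$ be any algebra with $\KK[y_1,\dots,y_m]\subseteq\PP\subseteq\KK[T]$. Denote by $\Aut\PP$ the group of those automorphisms of $\PP$ whose extensions to $\KK(T)$ preserve \eqref{br}. If $\PP$ is a Poisson subalgebra, this is its Poisson automorphism group. Since $\Aut\PP$ preserves $C$, the set
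\[
\CAut\PP=\{\nu\in\Aut\PP\mid\nu(y_k)\in Cy_k\ \text{for all}\ k\}
\]
is a subgroup.

\begin{proposition}\label{cosets}
The subgroup $\CAut\PP$ is normal. The coset of $\phi\in\Aut\PP$ is determined by the polytopes $\RN(\phi(y_k))$, $k\in[1,m]$. In particular, $\Aut\PP/\CAut\PP$ is countable.
\end{proposition}

\begin{proof}
Suppose that $\phi$ and $\psi$ give the same polytopes. We have $\psi(y_k)\in\PP=\phi(\PP)$, so $\psi(y_k)\phi(y_k)^{-1}\in\phi(\KK[T])$. By Corollary \ref{nest} this element lies in $C$. Hence $\phi^{-1}\psi\in\CAut\PP$.

An element $\nu\in\CAut\PP$ preserves each line $Cy^\al$, so it does not change $\RN$. Thus $\nu\phi$ and $\phi$ give the same polytopes, and $\phi^{-1}\nu\phi\in\CAut\PP$.
\end{proof}

\subsection{Cluster algebras and their normal elements}
Let $(y_1,\dots,y_m,\widetilde B)$ be a seed with frozen variables $y_{n+1},\dots,y_m$, and let $b_1,\dots,b_n\in\Zset^m$ be the columns of $\widetilde B=(b_{jk})$. Assume that \eqref{br} is a GSV bracket:
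\begin{equation}\label{comp}
\Om(b_k,\de_j)=0\ \text{ for } j\ne k,\qquad\Om(b_k,\de_k)\ne0 .
\end{equation}
Then all clusters are log-canonical \cite{GSV}. By \eqref{comp}, the $b_k$ are linearly independent, their span meets $\rad\Om$ trivially, and elements of $\ZZ(\KK[T])$ involve only frozen variables. We write the exchange relations as
\begin{equation}\label{ex}
y_ky_k'=M_k(1+\hat y_k),\qquad\hat y_k=y^{b_k},\quad k\in[1,n],
\end{equation}
where $M_k$ is a monomial.

Let $R$ be the algebra generated by the frozen variables and the inverses of a chosen subset of them. From now on, $\PP$ is the cluster algebra or the upper cluster algebra of the seed over $R$. In both cases $\PP\subseteq R[y_1^{\pm1},\dots,y_n^{\pm1}]$, and likewise for every other seed \cite[Proposition 11.2]{FZ}. The group of toric transformations is
\[
T_\PP=\Hom(X,\KK^*),\qquad X=\Zset^m/\big(\Zset^m\cap\textstyle\sum_k\Qset b_k\big).
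\]
It rescales all cluster variables \cite{GSV}, and its eigenspaces give a grading $\PP=\bigoplus_{\chi\in X}\PP_\chi$.

Suppose that $y_j$ is a noninverted frozen variable and that row $j$ of $\widetilde B$ is zero. The row stays zero under mutation, so $\PP=\PP'[y_j]$, where $\PP'$ is the algebra of the seed with $y_j$ deleted. A \emph{shear} is given by such a $j$ and a monomial $y^a\in R$ with $a_j=0$ and $a-\de_j\in\rad\Om$. The $\PP'$-automorphisms $y_j\mapsto y_j+cy^a$ are then Poisson, because they multiply $y_j$ by a central element.

Call $0\neq u\in\PP$ \emph{normal} if $\{u,\PP\}\subseteq u\PP$. Normal elements are a classical tool in automorphism problems; see \cite{GY-u,JM}.

\begin{lemma}\label{normal}
Every normal element lies in $R$ and is supported in one coset of $\rad\Om$. The group $\Aut\PP$ preserves $R$.
\end{lemma}

\begin{proof}
Let $u$ be normal and $x$ a cluster variable. Expand in a cluster containing $x$. Then $\{u,x\}x^{-1}=uv$ for a Laurent polynomial $v$, and the left side is supported in $\Supp(u)$. Newton polytopes add under multiplication, so $v\in\KK$. Thus $u$ log-commutes with all cluster variables.

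In particular, $\Supp(u)$ lies in one coset of $\rad\Om$. By \eqref{ex}, $u$ log-commutes with both $\hat y_k$ and $1+\hat y_k$, so it commutes with $\hat y_k$. By \eqref{comp}, $u$ does not involve $y_k$. Hence $u\in R$.

Conversely, a monomial in $R$ is normal, because it log-commutes with all cluster variables. So $R$ is the span of the normal elements.
\end{proof}

\begin{lemma}\label{monom}
Assume that $\PP$ has no shear, and let $\nu\in\CAut\PP$. Then $\nu$ fixes each $\hat y_k$. Up to units of $R$, it permutes the noninverted frozen variables and fixes the other $y_k$.
\end{lemma}

\begin{proof}
Write $\nu(y_i)=e_iy_i$ and $\nu^{-1}(y_i)=e_i'y_i$, with $e_i,e_i'\in\ZZ(\KK[T])$.

Let $k\le n$. We have $\RN(\nu(y_k'))=\RN(y_k')$, so Corollary \ref{nest}, applied to the mutated cluster, gives $\nu(y_k')\in Cy_k'$. By \eqref{ex}, $1+\nu(\hat y_k)\in C(1+\hat y_k)$. Since $\nu(\hat y_k)\in C\hat y_k$ and $\hat y_k\notin C$, we get $\nu(\hat y_k)=\hat y_k$, that is,
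\begin{equation}\label{prod}
\prod_{i=1}^m e_i^{b_{ik}}=1 .
\end{equation}
From $\nu^{\pm1}(y_k)\in\PP$ we get $e_k,e_k'\in R$. As $\nu(e_k')e_k=1$ and $\nu(R)=R$, the element $e_k$ is a unit of $R$. The same clearly holds for $e_j$ if $y_j$ is an inverted frozen variable.

Now let $y_j$ be frozen and not inverted. Then $\nu(y_j)$ is an irreducible element of $R$, so it suffices to show that it is a scalar multiple of a monomial. If row $j$ of $\widetilde B$ is zero, the absence of shears means that $y_j$ divides every term of $e_jy_j$, and we are done.

Otherwise, pick $k$ with $b_{jk}\ne0$, and suppose that $e_j$ has a prime factor $\pi$ in the Laurent polynomial ring $\ZZ(\KK[T])$. Multiply $\pi$ by a monomial to obtain $\tilde\pi\in R$ of order zero in each noninverted frozen variable. Then $\tilde\pi$ is a nonunit that divides $\nu(y_j)$ in $R$, so $\nu(y_j)R=\tilde\pi R$. By \eqref{prod}, $\pi$ also divides some $e_i$ with $i\ne j$, and $y_i$ must be frozen and not inverted. Thus $\nu(y_i)R=\tilde\pi R=\nu(y_j)R$, which is impossible.
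\end{proof}

\subsection{Proof of Theorem B}
(i) Extending scalars, we may assume that $\KK$ is algebraically closed; a toric transformation of $\PP\otimes\overline\KK$ that is defined over $\KK$ lies in $T_\PP$. By Lemma \ref{monom}, the action on monomials gives a homomorphism
\begin{equation}\label{GL}
\CAut\PP\to GL_m(\Zset).
\end{equation}
Its kernel consists of rescalings that fix all $\hat y_k$, so it contains $T_\PP$ with finite index. The group $T_\PP$ is divisible and $GL_m(\Zset)$ is residually finite. Hence $T_\PP$ is the largest divisible subgroup of $\CAut\PP$. By Proposition \ref{cosets}, it is normal in $\Aut\PP$ and has countable index.

It follows that each $\phi\in\Aut\PP$ permutes the eigenspaces of $T_\PP$. Since $\PP$ is a domain whose weights generate $X$, we obtain a homomorphism $\phi\mapsto g_\phi\in GL(X)$ with
\begin{equation}\label{gphi}
\phi(\PP_\chi)=\PP_{g_\phi\chi},\quad\chi\in X.
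\end{equation}
Let $y_j$ be a noninverted frozen variable. Then $\phi(y_j)$ is normal and homogeneous. Its support lies in one coset of $\rad\Om$ and in one coset of $\sum\Qset b_k$, so it is a single point. Being irreducible in $R$, $\phi(y_j)$ is a unit times a noninverted frozen variable.

(ii) A shear gives a copy of $(\KK,+)$ in $\Aut\PP$ that meets $T_\PP$ trivially, so the index is infinite. Assume that there is no shear. By connectedness, the $y_k$ have positive degrees and none of them is inverted. Each $\hat y_k$ has degree 0. Otherwise $y_k'(1+\hat y_k)^{-1}$ would be a homogeneous component of $y_k'$ and would lie in $\PP$, although it is not Laurent in the mutated cluster.

So the degree is a linear form on $X$, positive on the nonzero weights of $\PP$. The monoid of weights is finitely generated. Hence it is generated by its finitely many indecomposable elements, which each $g_\phi$ permutes. Thus the automorphisms with $g_\phi=1$ form a subgroup of finite index. For $\phi$ in this subgroup, the $\phi(y_k)$ lie in a fixed finite dimensional space, so there are finitely many possibilities for their Newton polytopes. By Proposition \ref{cosets}, $\CAut\PP$ has finite index in $\Aut\PP$. Finally, by Lemma \ref{monom} the image of \eqref{GL} consists of permutation matrices, so $T_\PP$ has finite index in $\CAut\PP$. \qed

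\begin{remark}\label{index}
The modular automorphisms of \cite[\S3.3]{LY} fix the frozen variables. The group that they generate together with $T_\PP$ therefore meets a one-parameter group of shears trivially. So, in the setting of Theorem B(ii), this group also has finite index exactly when there is no shear.
\end{remark}

\section{Applications to Schubert cells}\label{Sch}

\subsection{The standard Poisson structure}
Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$. The roots $\be_k=s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})$ form the set $\De_w$ and generate $Q_w$. Their ordering is convex: if $\be_j+\be_k$ is a root, then it equals $\be_l$ for some $l$ between $j$ and $k$. The fundamental weights satisfy
\begin{equation}\label{wt}
(1-w)\varpi_i=\sum_{k:\,i_k=i}\be_k .
\end{equation}
Let $\PP(w)$ be the coordinate ring of $B_+wB_+/B_+$ with the standard bracket, normalized as in \cite[\S4.1]{LY}. It is graded by $Q_w$. We use the following known facts.
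\begin{enumerate}
\item[(S1)] \cite{EL} We have $\PP(w)=\KK[x_1,\dots,x_N]$, where $x_k$ has weight $\be_k$, and for $j<k$,
\[
\{x_j,x_k\}=\langle\be_j,\be_k\rangle x_jx_k+p_{jk},\qquad p_{jk}\in\KK[x_{j+1},\dots,x_{k-1}].
\]
The subalgebra $\KK[x_2,\dots,x_N]$ is isomorphic to $\PP(s_{i_1}w)$, with weights twisted by $s_{i_1}$.
\item[(S2)] (\cite[Main Theorem]{GY-P}; see also \cite{NTY}.) The algebra $\PP(w)$ is a cluster algebra with homogeneous cluster variables and no inverted frozen variables, and its bracket is a GSV bracket. The frozen variables $f_i$, $i\in S$, are scalar multiples of the generalized minors $\De_{\varpi_i,w\varpi_i}$. They have weights $(1-w)\varpi_i$ and satisfy
\[
\{f_i,a\}=\langle(1+w)\varpi_i,\ga\rangle f_ia,\qquad a\in\PP(w)_\ga .
\]
\end{enumerate}

By (S2), the weights of a cluster define a surjection $X\to Q_w$. Both lattices have rank $|S|$, so $X=Q_w$ and $T_{\PP(w)}=H_w$. The cell lies in the flag variety of the semisimple subgroup with simple roots $\al_i$, $i\in S$. The group $\Gamma_w$ acts on this subgroup by diagram automorphisms, preserving its standard $r$-matrix and the cell. This gives an embedding
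\[
H_w\rtimes\Gamma_w\hookrightarrow\Aut\PP(w).
\]

\begin{remark}\label{comb}
Two consecutive occurrences $j<l$ of a letter give the relation
\[
\be_j+\be_l+\sum_{j<k<l}\langle\al_{i_k}^\vee,\al_{i_j}\rangle\be_k=0 .
\]
These $N-|S|$ relations are independent, so they span all linear relations among the $\be_k$. Hence \eqref{star} fails exactly when some letter $i$ occurs once and no neighbor of $i$ occurs on both sides of it. The Dynkin graph is a forest, so in that case each component of $S\setminus\{i\}$ can be moved to one side of $s_i$ by commutations. This gives $w=us_iv$ with pairwise disjoint supports. Conversely, such a factorization exhibits such a letter.
\end{remark}

\begin{lemma}\label{noshear}
If $w$ satisfies \eqref{star}, then $\PP(w)$ has no shear.
\end{lemma}

\begin{proof}
Suppose that the row of $f_i$ in the exchange matrix is zero. Then $\PP(w)=\PP'[f_i]$, and the degree in $f_i$ is a nonzero linear form $\ell$ on $X=Q_w$. If $\ell(\be_k)\ne0$, then $f_i$ divides the irreducible element $x_k$, so $x_k\in\KK^*f_i$. Thus $\ell$ vanishes on all the $\be_k$ except one, contrary to \eqref{star}.
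\end{proof}

\subsection{The action on the root lattice}
Assume \eqref{star}. By Lemma \ref{noshear} and \eqref{gphi}, each $\phi\in\Aut\PP(w)$ induces $g=g_\phi\in GL(Q_w)$. The map $g$ preserves the Hilbert series $\prod_k(1-e^{\be_k})^{-1}$, so it permutes $\De_w$.

\begin{proposition}\label{isom}
The map $g$ is an isometry of $Q_w$.
\end{proposition}

\begin{proof}
Let $\be=\be_j$ span an extremal ray of the cone $\Rset_{\ge0}\De_w$. We will show that
\begin{equation}\label{goal}
\langle g\be,g\ga\rangle=\langle\be,\ga\rangle\quad\text{for all }\ga\in\De_w\setminus\{\be\}.
\end{equation}
This suffices, since these $\ga$ span $\Rset Q_w$ by \eqref{star}, and the extremal roots also span it.

Put $x=x_j$. By extremality, some linear form vanishes on $\be$ and is positive on the other $\be_k$. In particular, $\PP(w)_\be=\KK x$. The root $g\be=\be_{j'}$ is also extremal, so $\phi(x)\in\KK^*x_{j'}$.

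For a class $\bar\ga\in Q_w/\Zset\be$, let $V_{\bar\ga}$ be the sum of the weight spaces with weights in $\bar\ga$. It is a free $\KK[x]$-module of finite rank. A basis consists of the monomials $\mathbf x^a=x_1^{a_1}\cdots x_N^{a_N}$ in it with $a_j=0$. Consider the $\KK(x)$-linear operator $x^{-1}\{x,-\}$ on $\KK(x)\otimes_{\KK[x]}V_{\bar\ga}$.

Filter $\PP(w)$ by giving $x_j$ degree 0 and $x_k$ degree $\kappa^{|k-j|}$ for $k\ne j$, where $\kappa$ is a large integer. By (S1), each $p_{kl}$ has smaller degree than $x_kx_l$. So the operator is triangular in the monomial basis, and its diagonal entry at $\mathbf x^a$ is
\[
\sum_ka_k\mu_k,\qquad\text{where}\quad\mu_k=\sign(k-j)\langle\be,\be_k\rangle .
\]
The multiplicities of its eigenvalues on all the $V_{\bar\ga}$ are therefore recorded by the series
\[
\prod_{k\ne j}\big(1-t^{\mu_k}e^{\bar\be_k}\big)^{-1}.
\]
This series determines its factors, as one sees by removing them in increasing order of the linear form above. The automorphism $\phi$ intertwines the operators attached to $x_j$ and $x_{j'}$. Hence the multiset
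\[
E(\be,\bar\ga)=\{\mu_k\mid k\ne j,\ \be_k\in\bar\ga\}
\]
equals $E(g\be,g\bar\ga)$.

Suppose that it is nonempty. By convexity, $\De_w\cap\bar\ga$ is an upper segment $\ga_0,\ga_0+\be,\dots,\ga_0+d\be$ of a $\be$-string of roots, and all its members lie on the same side of $\be$ in the ordering. So, up to an overall sign, $E(\be,\bar\ga)$ is the increasing arithmetic progression
\[
I=\{\langle\be,\ga_0+s\be\rangle\mid s\in[0,d]\}.
\]
On a full string the values of $\langle\be,-\rangle$ are symmetric about 0, so $I$ has nonnegative sum. The same statements hold for $I'=\{\langle g\be,g\ga_0+sg\be\rangle\mid s\in[0,d]\}$, and $I=\pm I'$. If $I=-I'$, both sums vanish, so $I'=-I'$. In either case $I=I'$. Comparing the progressions term by term gives \eqref{goal}.
\end{proof}

\begin{corollary}\label{diag}
There is $\sigma\in\Gamma_w$ such that $g\al_i=\al_{\sigma(i)}$ for all $i\in S$.
\end{corollary}

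\begin{proof}
By Theorem B(i), $\phi(f_i)\in\KK^*f_{\sigma(i)}$ for a permutation $\sigma$ of $S$. By (S2), for all $\ga\in Q_w$,
\begin{equation}\label{two}
(1-w)\varpi_{\sigma(i)}=g(1-w)\varpi_i,\qquad
\langle(1+w)\varpi_{\sigma(i)},g\ga\rangle=\langle(1+w)\varpi_i,\ga\rangle .
\end{equation}
Pair the first equation with $g\ga$, use Proposition \ref{isom}, and add the second. The result is $\langle\varpi_{\sigma(i)},g\ga\rangle=\langle\varpi_i,\ga\rangle$. So $g\al_i$ is a positive multiple of $\al_{\sigma(i)}$, and the two are equal because $g\in GL(Q_w)$. In particular, $\sigma$ preserves inner products. By \eqref{wt} and \eqref{two}, $\sigma(w)$ and $w$ agree on $\varpi_i$ for $i\in S$. Both fix the other fundamental weights, so $\sigma(w)=w$.
\end{proof}

\subsection{Proof of Theorem C(i)}
By Corollary \ref{diag}, every automorphism preserves all weight spaces after composition with an element of $\Gamma_w$. The next proposition completes the proof.

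\begin{proposition}\label{graded}
For every $w$, an automorphism $\phi\in\Aut\PP(w)$ that preserves all weight spaces lies in $H_w$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Put $i=i_1$, $w'=s_iw$ and $\PP'=\KK[x_2,\dots,x_N]$. Since $\be_1=\al_i$ is simple, $\phi(x_1)=cx_1$ with $c\in\KK^*$. Define a linear operator by
\[
\partial(a)=\{x_1,a\}-\langle\al_i,\ga\rangle x_1a,\qquad a\in\PP(w)_\ga .
\]
Then $\phi\partial=c\,\partial\phi$. By (S1), $\partial$ preserves $\PP'$. It is locally nilpotent there, because it raises weights by $\al_i$, while $s_i$ takes the weights of $\PP'$ to sums of positive roots. For $a\in\PP'$ and $t\ge1$,
\begin{equation}\label{top}
\partial(x_1^ta)\in-t\langle\al_i,\al_i\rangle x_1^{t+1}a+x_1^t\PP' .
\end{equation}
So $\PP'$ is exactly the set of elements killed by a power of $\partial$, and $\phi(\PP')=\PP'$. By induction, $\phi$ acts on $\PP'$ through a character of $s_iQ_{w'}$.

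If $i$ is not in the support of $w'$, then $Q_w=\Zset\al_i\oplus s_iQ_{w'}$, and $\phi\in H_w$. Otherwise $s_iQ_{w'}=Q_w$, and after composing with an element of $H_w$ we may assume that $\phi$ is the identity on $\PP'$. The letter $i$ now occurs at least twice, so by \eqref{wt} no monomial in the frozen variables has weight $\al_i$. By Lemma \ref{normal}, $x_1$ is not normal, so some $p_{1k}$ is nonzero. Applying $\phi$ to the corresponding relation in (S1) gives $cp_{1k}=p_{1k}$. Hence $c=1$.
\end{proof}

\section{Quantum tori and quantum Schubert cells}\label{Qu}

\subsection{Quantum versions of the main results}
Let $\KK$ be any field. Let $\mathcal T$ be a quantum torus with relations $y^\al y^\be=\Om(\al,\be)y^\be y^\al$, where $\Om$ is now an alternating bicharacter with values in $\KK^*$. As in \cite{Y-AD}, we assume that $\mathcal T$ is \emph{saturated}, meaning that $\Zset^m/\rad\Om$ is torsion free. Denote its division ring of fractions by $\mathcal F$. The center of $\mathcal T$ is a Laurent polynomial ring spanned by the $y^\al$ with $\al\in\rad\Om$, and its fraction field $C$ is the center of $\mathcal F$; see \cite{GLe}.

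\begin{theorem}\label{quantum}
{\rm(i)} Theorem A holds for all automorphisms of $\mathcal F$, with $\mathcal T$ and its center in place of $\KK[T]$ and $\ZZ(\KK[T])$.

{\rm(ii)} Theorem B holds for the full automorphism groups of quantum cluster algebras and upper quantum cluster algebras \cite{BZ,GY-q} over $\KK$, when $q^{1/2}\in\KK^*$ is not a root of unity.
\end{theorem}

In Sections \ref{Rig}--\ref{Sch} the bracket is used in only a few places. We give the replacement for each of them. Throughout, $a$ and $b$ \emph{log-commute} if $ab\in\KK^*ba$.

\begin{proof}
(i) Newton polytopes add under multiplication in $\mathcal T$. The valuations $f\mapsto f^\tr(\xi)$ extend to $\mathcal F$ by Ore localization. For generic $\xi$, taking leading terms extends to a homomorphism from $\mathcal F^*$ to the group of elements $cy^\al$, $c\in\KK^*$. Applying it to a relation $ab=\la ba$ gives $\la=\Om(\nabla a^\tr(\xi),\nabla b^\tr(\xi))$, which is Lemma \ref{lead}.

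If $\la$ is not a root of unity, there is a group homomorphism $\rho\colon\KK^*\to\Rset$ with $\rho(\la)=1$. The proof of Lemma \ref{pauli} then shows that $a$ is not bounded.

To prove Corollary \ref{nest}, split $\Zset^m=\rad\Om\oplus L$ and work over $C$. As in \S\ref{pfA}, a bounded Laurent polynomial $f$ in the $z_i$ is a sum of bounded elements $f_\mu$ with $f_\mu z_i=\mu_iz_if_\mu$. So all $\mu_i$ are roots of unity. The $z_i$ generate $\mathcal F$, so a power of $f_\mu$ lies in $C$. Hence $f_\mu^\tr=0$ over $C$, and Lemma \ref{lead} gives $\mu_i=1$. Thus $f\in C$. Theorem A and Proposition \ref{cosets} follow from Corollary \ref{nest} as before.

(ii) Here $\Om=q^\Lambda$ for an integral form $\Lambda$ satisfying \eqref{comp}, so the tori are saturated. The field $\KK$ is infinite. The exchange relations have the form \eqref{ex}, with $M_k$ and $\hat y_k$ rescaled by constants. The inclusion $\PP\subseteq R[y_1^{\pm1},\dots,y_n^{\pm1}]$ is the quantum Laurent phenomenon \cite{BZ,GY-q}, and $\PP'[y_j]$ becomes a skew polynomial ring.

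An element $u\neq 0$ is now normal if $u\PP=\PP u$. For a cluster variable $x$ we then have $xu=uv$ with $v\in\PP$. Comparing Newton polytopes in a cluster containing $x$ gives $v\in\KK^*x$. This replaces the first paragraph of the proof of Lemma \ref{normal}. The rest of Section \ref{Cl} uses only log-commutation, Corollary \ref{nest}, and unique factorization in the commutative ring $\ZZ(\mathcal T)$, so it applies unchanged.
\end{proof}

\subsection{Proof of Theorem C(ii)}
The group $\Gamma_w$ acts on $U_q^+[w]$ by permuting the Chevalley generators, since this algebra does not depend on the reduced expression. This action is defined over $\KK$, so we may extend scalars and assume that $q^{1/2}\in\KK$.

Fact (S1) holds for the Lusztig root vectors $x_k$ and their ordered monomials, with the Levendorskii--Soibelman relations
\[
x_jx_k=q^{\langle\be_j,\be_k\rangle}x_kx_j+p_{jk},\quad j<k.
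\]
The isomorphism in (S1) is given by the braid group action. Fact (S2) holds with quantum minors $f_i$ satisfying $f_ia=q^{\langle(1+w)\varpi_i,\ga\rangle}af_i$. For both facts see \cite[Chapters 9--10]{GY-q}, in particular Theorem 10.1 there. (Conventions that replace $q$ by $q^{-1}$ do not affect the argument.) As $q$ is not a root of unity, equal powers of $q$ have equal exponents.

Lexicographic leading monomials multiply up to scalars, so the $x_k$ are irreducible and Lemma \ref{noshear} holds. Hence Theorem \ref{quantum}(ii) applies.

In Proposition \ref{isom}, the associated graded algebra of the filtration is a quantum affine space. So $V_{\bar\ga}$ is a free left $\KK[x]$-module on the same monomials. Right multiplication by $x$ is linear for this module structure, and we use the operator $a\mapsto x^{-1}ax$ on $\KK(x)\otimes_{\KK[x]}V_{\bar\ga}$. It is triangular with diagonal entries $q^{-\sum a_k\mu_k}$. The remainder of that proof, and the proof of Corollary \ref{diag}, concern weights only.

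In Proposition \ref{graded}, take $\partial(a)=x_1a-q^{\langle\al_i,\ga\rangle}ax_1$. This is a skew derivation preserving $\PP'$. The coefficient $-t\langle\al_i,\al_i\rangle$ in \eqref{top} becomes $1-q^{t\langle\al_i,\al_i\rangle}\ne0$, and nothing else changes. \qed

\subsection{Quantized nilradicals}
Let $\mathfrak g$ be a complex simple Lie algebra of rank $r>1$, and let $J$ be a nonempty set of simple roots. Denote by $\mathfrak n_J$ the nilradical of the standard parabolic subalgebra whose Levi factor has as simple roots those outside $J$. The roots of $\mathfrak n_J$ form the set $\De_w$ for a unique $w$, and $U_q(\mathfrak n_J)=U_q^+[w]$ by definition.

\begin{corollary}[The Johnson--Melikyan conjecture]\label{JMc}
Let $q\in\KK^*$ not be a root of unity. Unless $\mathfrak g=\mathfrak{sl}_4$ and $J$ is a single end node,
\[
\Aut U_q(\mathfrak n_J)\cong(\KK^*)^r\rtimes\{\text{diagram automorphisms preserving }J\}.
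\]
\end{corollary}

\begin{proof}
The set $\De_w$ contains the highest root, so $w$ has full support. The simple roots in $\De_w$ are those in $J$, so $\Gamma_w$ is the stabilizer of $J$. By Theorem C(ii), it remains to treat the cases where \eqref{star} fails. So assume that the set $O$ of roots in $\De_w$ that are not in the span of the others is nonempty.

The center of $\mathfrak n_J$ is an irreducible module for the Levi factor, since any highest weight vector in it is a highest root vector of $\mathfrak g$. If $\mathfrak n_J$ is not abelian, its center therefore lies in $[\mathfrak n_J,\mathfrak n_J]$. Every root vector is then either noncentral or a commutator. So every root of $\De_w$ occurs in a relation $\ga+\ga'=\ga''$ inside $\De_w$, contrary to $O\ne\varnothing$.

Thus $\mathfrak n_J$ is abelian, hence irreducible, and $|J|=1$. The Weyl group of the Levi factor preserves $O$ and $\De_w\setminus O$, and its invariant vectors form a line. The spans of these two sets intersect trivially, and the sum of each set is invariant. It follows that $O=\De_w$, so $|\De_w|=r$. Since $\De_w$ contains roots of every height, the highest root has height at most $r$. So $\mathfrak g=\mathfrak{sl}_{r+1}$ and $J=\{\al_l\}$ with $l(r+1-l)=r$, that is, $l\in\{1,r\}$.

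In this case $U_q(\mathfrak n_J)$ is the uniparameter quantum affine $r$-space. For $r\ne3$ its automorphism group is $(\KK^*)^r$, by Alev and Chamarie \cite[Th\'eor\`eme 1.4.6]{AC}. This agrees with the statement.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADa} A. Alekseev and I. Davydenkova, \emph{Inequalities from Poisson brackets}, arXiv:1505.03233.
\bibitem{AC} J. Alev and M. Chamarie, \emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm. Algebra \textbf{20} (1992), 1787--1802.
\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.
\bibitem{Cao} P. Cao, \emph{Linear independence of global monomials on positive spaces}, arXiv:2608.30907.
\bibitem{CL} G. Cerulli Irelli and D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part III}, Compos. Math. \textbf{148} (2012), 1833--1866.
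\bibitem{EL} B. Elek and J.-H. Lu, \emph{Bott--Samelson varieties and Poisson Ore extensions}, Int. Math. Res. Not. IMRN (2021).
\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.
\bibitem{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.
\bibitem{GLa} K. R. Goodearl and S. Launois, \emph{The Dixmier--Moeglin equivalence and a Gel'fand--Kirillov problem for Poisson polynomial algebras}, Bull. Soc. Math. France \textbf{139} (2011), 1--39.
\bibitem{GLe} K. R. Goodearl and E. S. Letzter, \emph{Prime and primitive spectra of multiparameter quantum affine spaces}, in: Trends in Ring Theory, CMS Conf. Proc. \textbf{22} (1998), 39--58.
\bibitem{GY-u} K. R. Goodearl and M. T. Yakimov, \emph{Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, in: Commutative Algebra and Noncommutative Algebraic Geometry II, MSRI Publ. \textbf{68} (2015).
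\bibitem{GY-q} K. R. Goodearl and M. T. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. \textbf{247} (2017), no. 1169.
\bibitem{GY-P} K. R. Goodearl and M. T. Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, Mem. Amer. Math. Soc. \textbf{290} (2023); arXiv:1801.01963.
\bibitem{JM} G. Johnson and H. Melikyan, \emph{On automorphisms of quantum Schubert cells}, arXiv:2302.11625.
\bibitem{LY} J. Levitt and M. Yakimov, \emph{Rigidity of quadratic Poisson tori}, arXiv:1609.06770.
\bibitem{NTY} B. Nguyen, K. Trampel and M. Yakimov, \emph{Noncommutative discriminants via Poisson primes}, Adv. Math. \textbf{322} (2017), 269--307.
\bibitem{Y-LL} M. Yakimov, \emph{The Launois--Lenagan conjecture}, J. Algebra \textbf{392} (2013), 1--9.
\bibitem{Y-AD} M. Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. \textbf{20} (2014), 421--464.
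\end{thebibliography}
\end{document}
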